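\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate, geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\iid}{i.i.d.}
\newcommand{\wop}{w.o.p.}

\title{Finitary coding for the super-critical contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van den Berg and Steif, and later Spinka, constructed finitary codings from finite-valued \iid\ processes for probabilistic cellular automata which forget their initial state. We obtain such a coding in a regime where the initial state is not forgotten. The upper invariant measure of the contact process on $\Z^d$ is a finitary factor of a finite-valued \iid\ process, with stretched-exponential tails for the coding radius, in every dimension and at every super-critical infection rate. In dimension one, the same conclusion holds for any probabilistic cellular automaton whose backward iterates from a single constant state converge exponentially fast.
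\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $X=(X_v)_{v\in\Z^d}$ be a finite-valued random field. A \emph{coding} of $X$ by an \iid\ field $Z$ is a measurable map $\varphi$, commuting with translations, for which $\varphi(Z)$ has the law of $X$. Its \emph{coding radius} $R$ is the least $r$ such that the observed values of $Z$ on $[-r,r]^d$ almost surely determine $\varphi(Z)_\zero$. The coding is \emph{finitary} if $R<\infty$ almost surely. Following~\cite{spinka-ising}, we call $X$ \emph{ffiid} if it has a finitary coding, and \emph{fv-ffiid} if it has one in which $Z$ takes finitely many values. We add the words \emph{with stretched-exponential tails} if moreover $\Pr(R\ge r)\le Ce^{-r^c}$ for some $C,c>0$. In that case the coding volume $R^d$ has finite moments of all orders.

In the \emph{contact process} on $\Z^d$, an infected site recovers at rate $1$ and infects each of its $2d$ neighbors at rate $\lambda$. Started with every site infected, the process converges in law to its \emph{upper invariant measure} $\nu_\lambda$ on $\{0,1\}^{\Z^d}$. There is a critical value $\lambda_c(d)\in(0,\infty)$ such that $\nu_\lambda$ is concentrated on the all-healthy configuration exactly when $\lambda\le\lambda_c(d)$; see~\cite{bg,liggett}. That configuration is absorbing, so above $\lambda_c(d)$ the process is not ergodic.

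For the Ising model, van den Berg and Steif~\cite{bs} found that the plus state ceases to be ffiid as soon as uniqueness fails. Their positive result for particle systems, and its quantitative strengthening by Spinka~\cite{spinka-ising}, assume ergodicity. This leaves the question of whether the basic non-ergodic particle system has a finitary coding. To our knowledge it was open for every $d$ and every $\lambda>\lambda_c(d)$, even with no restriction on the source or on the radius. We answer it in full.

\begin{theorem}\label{thm:contact}
Let $d\ge1$ and $\lambda>\lambda_c(d)$. Then $\nu_\lambda$ is fv-ffiid with stretched-exponential tails.
\end{theorem}

\begin{remark}
The graphical representation exhibits $\nu_\lambda$ as a factor of an \iid\ field, with a site infected when its dual process survives forever. This coding is not finitary, since the marks at finitely many sites never guarantee survival.
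\end{remark}

\begin{remark}\label{rem:spacetime}
The theorem concerns a fixed time, and it is false for the whole stationary trajectory. A non-zero $\{0,1\}$-valued ffiid field on $\Z^D$ vanishes on a cube of large side $n$ with probability at most $e^{-cn^D}$. Indeed, for some $r$ the event $\{R\le r,\ \varphi(Z)_\zero=1\}$ has positive probability, and its translates by $(2r+1)\Z^D$ are independent. But the stationary contact process vanishes on $[0,n]^{d+1}$ with probability at least $e^{-Cn^d}$, as one may cure the base of this cube and forbid infections through its sides.
\end{remark}

\begin{remark}
Theorem~\ref{thm:contact} makes available for $\nu_\lambda$ the results which take a good finitary coding as their hypothesis, such as the Gaussian concentration bounds of~\cite{cgt}. By~\cite{ms}, the entropy of the source can also be brought arbitrarily close to that of $\nu_\lambda$, though then we have no bound on the radius.
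\end{remark}

Our second result applies to general dynamics on $\Z$. Let $S$ and $\Sigma$ be finite sets, let $\Delta\ge1$, and let $(Y_{v,j})_{v\in\Z,j\ge1}$ be \iid\ with values in $\Sigma$. A \emph{probabilistic cellular automaton} (PCA) is a sequence of random maps $\Phi_1,\Phi_2,\dots$ of $S^\Z$ of the form
\[ \Phi_j(\omega)_v=f\big((\omega_{v+u})_{|u|\le\Delta},(Y_{v+u,j})_{|u|\le\Delta}\big). \]
Its \emph{backward iterates} from $\omega^0\in S^\Z$ are $\omega^n:=\Phi_1\circ\dots\circ\Phi_n(\omega^0)$. Note that $\omega^n$ has the law of the automaton after $n$ steps.

\begin{theorem}\label{thm:pca}
Consider a PCA on $\Z$ and a constant configuration $\omega^0$. Suppose that $\Pr(\omega^n_0\ne\omega^{n-1}_0)\le Ce^{-cn}$ for some $C,c>0$ and all $n\ge1$. Then the almost sure limit of $\omega^n$ is fv-ffiid with stretched-exponential tails.
\end{theorem}

In~\cite[Theorem~2.1]{spinka-ising}, the same conclusion is reached in any dimension, assuming that the backward iterates from \emph{all} initial states coalesce exponentially fast. For a monotone PCA started from its maximal state, our hypothesis only asks that the one-site marginal converge exponentially fast. This holds, for instance, throughout the super-critical phase of planar oriented bond percolation~\cite[Section~12]{durrett}.

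\begin{remark}\label{rem:toom}
Theorem~\ref{thm:pca} does not extend to $\Z^2$. Toom's north-east-center automaton with weak one-sided noise converges exponentially fast from the error-free state~\cite{dmp}. Yet its limit fills a box of side $n$ with errors with probability at least $e^{-Cn}$~\cite{ft}, so it is not ffiid by the argument of Remark~\ref{rem:spacetime}. For $d\ge2$, Theorem~\ref{thm:contact} relies on the ability of the contact process to survive in a two-dimensional slab of space-time.
\end{remark}

\smallskip\noindent
{\bf Background.}
The measure $\nu_\lambda$ is known to be Bernoulli~\cite{steif} and to dominate a non-trivial product measure~\cite{ls}. The usual routes to a finitary coding are closed to it. Coupling from the past~\cite{pw}, used in~\cite{bs,hs,spinka-ising}, needs the dynamics to forget its initial state. The codings of~\cite{spinka-mixing} need a Markov random field with spatial mixing, and those of~\cite{spinka-poisson} need a union of independently chosen finite sets. Bethuelsen and Forsstr\"om~\cite{bf} showed that $\nu_\lambda$ is neither spatially mixing nor representable as such a union. The closest precedent that we know for certifying a connection to infinity is due to Ray and Spinka~\cite{rs}, who treat percolation with parameter near $1$ on non-amenable graphs.

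We take from~\cite{spinka-ising} the idea of transporting random bits. A procedure which reads an unbounded amount of randomness at some sites, but little on average, can be fed from a finite-valued source by collecting unused bits along a line, and this keeps the coding radius under control. The procedure in~\cite{spinka-ising} is coupling from the past. Our main task is to find a procedure that stops although the event it has to decide concerns the infinite future.

\smallskip\noindent
{\bf Notation.}
We write $|x|$ for the maximum norm, $\zero$ for the origin and $e_1$ for the first unit vector. Boxes are subsets of $\Z^d$, and a \emph{line} is a set of the form $y+\Z e_1$. The positive constants $c,C$ may depend on the model and may change from one occurrence to the next.

\smallskip\noindent
{\bf Organization.}
Section~\ref{sec:general} states two general propositions and derives both theorems from them. The first proposition is proved in Section~\ref{sec:transport}. The algorithm behind the second is described in Section~\ref{sec:algo} and analyzed in Section~\ref{sec:proof}. Section~\ref{sec:open} lists some questions.

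\section{Two general results and proofs of the theorems}\label{sec:general}

Let $V=(V_{v,r})_{v\in\Z^d,r\ge1}$ be independent uniform variables in $[0,1]$. The \emph{$n$-window} consists of the first $n$ binary digits of the variables $V_{v,r}$ with $|v|\le n$ and $r\le n$. It \emph{determines} a function of $V$, at a given outcome, if the function is almost surely constant conditionally on the observed digits.

A sequence of events holds \emph{with overwhelming probability} (\wop) if the $n$-th event fails with probability at most $Ce^{-n^c}$. A sequence $(Z_n)$ of countably-valued functions of $V$ is \emph{readable} if, for some integer $C$, \wop\ the $Cn^C$-window determines $Z_n$. A single variable is readable if the corresponding constant sequence is. Equivalently, the size of the smallest window which determines it has stretched-exponential tails.

These notions tolerate polynomial changes of $n$ and union bounds over polynomially many events. We may therefore split $V$ into finitely many independent arrays, each indexed by a site and a tuple of integers, placing tuples with entries at most $n$ at indices $r$ which are polynomial in $n$.

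To \emph{draw} from a law on an ordered set with a uniform variable $U$ means to apply the inverse distribution function to $U$. If the law has at most $K$ atoms and is chosen independently of $U$, then
\begin{equation}\label{eq:digits}
\Pr(\text{the law and the first $m$ digits of $U$ do not determine the draw})\le K2^{-m},
\end{equation}
since at most $K$ dyadic intervals of length $2^{-m}$ have a jump in their interior.

The first proposition is a form of the transport principle of~\cite{spinka-ising}.

\begin{proposition}\label{prop:transport}
Let $X$ be a finite-valued field which is a translation-equivariant function of $V$. If $X_\zero$ is readable, then $X$ is fv-ffiid with stretched-exponential tails.
\end{proposition}

The second proposition is the new ingredient. Let $Y=(Y_{x,j})_{x\in\Z^d,j\ge1}$ be \iid\ with values in a finite set $\Sigma$. We refer to $j$ as the \emph{depth}. For an integer $\Delta\ge1$, consider the \emph{wedge}
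\[ W:=\big\{(y,j): j\ge1,\ |y_1|\le\Delta j,\ |y_i|\le\Delta\text{ for }2\le i\le d\big\}, \]
and let $W_n$ be its part of depth at most $n$. The wedge opens in one spatial direction only. Let $E_1,E_2,\dots$ be events, with $E_n$ determined by the values of $Y$ on $W_n$. Write $W^x$ and $E^x_n$ for the translates by $x\in\Z^d$, and set
\[ N_x:=\sup\{n: E^x_n\text{ occurs}\}\qquad(\sup\emptyset:=0). \]

\begin{proposition}\label{prop:certify}
Suppose that $\Pr(E_n)\le Ce^{-cn}$. Then $Y$ can be realized as a translation-equivariant function of $V$ in such a way that the sequence
\[ \big((Y_{x,j})_{|x|\le n,\,j\le n},\ (N_x)_{|x|\le n}\big)_{n\ge1} \]
is readable.
\end{proposition}

In general $N_x$ is not a stopping time, and no finite part of $Y$ reveals it. The proposition says that $Y$ can be manufactured from another source, a finite part of which does.

\subsection{One-dimensional automata -- proof of Theorem~\ref{thm:pca}}
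The event $E_n:=\{\omega^n_0\ne\omega^{n-1}_0\}$ is determined by $Y$ on $W_n$. Realize $Y$ as in Proposition~\ref{prop:certify}. The limit at the origin equals $\omega^{N_0}_0$. We have $N_0\le n$ \wop, and on this event the limit is a function of $N_0$ and of $Y$ on $W_n$. It is therefore readable, and Proposition~\ref{prop:transport} applies. \qed

\subsection{The contact process -- proof of Theorem~\ref{thm:contact}}
Attach to every site $2d+1$ independent Poisson processes on $[0,\infty)$: recovery marks at rate $1$, and arrows to each neighbor at rate $\lambda$. An infection path moves forward in time, may follow arrows, and avoids recovery marks. Let $\xi^A_t$ be the set of sites reached at time $t$ from $A\times\{0\}$. We say that $\xi^A$ \emph{survives} if it is never empty. We use three known facts, valid for $\lambda>\lambda_c(d)$.
\begin{enumerate}[(F1)]
\item The field $X_v:=\1\{\xi^v\text{ survives}\}$ has law $\nu_\lambda$, and $\xi^{\Z^d}_t$ stochastically dominates $\nu_\lambda$ for every $t$; see~\cite[Section~I.1]{liggett}.
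\item $\Pr(\xi^A\text{ does not survive})\le e^{-c|A|}$ for finite $A$, where $|A|$ is the cardinality; see~\cite[Theorem~I.2.30]{liggett}.
\item There is $\alpha>0$ such that, almost surely on the event that $\xi^\zero$ survives, $\xi^\zero_t$ and $\xi^{\Z^d}_t$ agree on $[-\alpha t,\alpha t]^d$ for all large $t$. This is part of the shape theorem~\cite{bg}; see also~\cite{gm}.
\end{enumerate}
Also, by a first-moment bound,
\begin{equation}\label{eq:speed}
\Pr(\text{some path from $(\zero,0)$ follows $m$ arrows by time $t$})\le(2d\lambda t)^m/m!.
\end{equation}

Given $b>0$ and an integer $\ell\ge1$, divide each \emph{layer} $[(j-1)b,jb)$ into $\ell$ equal slots. Let $Y_{x,j}$ record, for each Poisson process at $x$ and each slot of layer $j$, whether the process has a point in the slot. These variables are finite-valued and \iid\ The next lemma is a block construction of a standard kind~\cite{bg,durrett}. We give the proof because we need this exact form.

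\begin{lemma}\label{lem:block}
One can choose $b$, $\ell$, $\Delta$ and a function $T$ of $Y$, with values in $\{1,2,\dots,\infty\}$, so that:
\begin{enumerate}[(i)]
\item $\{T\le n\}$ is determined by $Y$ on $W_n$;
\item if $T=\infty$ then $\xi^\zero$ survives;
\item $\Pr(T=\infty)>0$ and $\Pr(n\le T<\infty)\le Ce^{-cn}$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1: a single block.} Fix an integer $K>1+6ed\lambda/\alpha$. Let $\epsilon>0$, and use (F2) to choose $M$ such that every set of $M$ sites survives with probability at least $1-\epsilon$. For an integer $L\ge1$, put
\[ b:=3L/\alpha,\qquad \Lambda:=[-L,L]^d,\qquad \Lambda':=[-KL,KL]^d. \]
Call the first layer \emph{clean} if, in each of its slots, at most one of the processes attached to $\Lambda'$ has a point. Repeated points of one process, with no other point between them, act as a single point. Thus, in a clean layer, $Y$ determines which sites are joined from time $0$ to time $b$ by paths inside $\Lambda'$. Say that $A\subset\Lambda$ \emph{succeeds} if the layer is clean and such paths from $A$ reach at least $M$ sites in each of $\Lambda+Le_1$ and $\Lambda-Le_1$. This event depends only on $(Y_{y,1})_{y\in\Lambda'}$.

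We claim that $L$ and $\ell$ can be chosen so that
\begin{equation}\label{eq:success}
\Pr(A\text{ succeeds})\ge\Pr(\xi^A\text{ survives})-\epsilon\qquad\text{for all $A\subset\Lambda$ with $|A|\le M$}.
\end{equation}
As $L\to\infty$, each of the following has probability tending to $1$, uniformly in $A$. By (F3), every $x\in A$ for which $\xi^x$ survives has $\xi^x_b=\xi^{\Z^d}_b$ on $x+[-3L,3L]^d$, a box containing $\Lambda\pm Le_1$. By (F1) and (F2), applied to $M$ disjoint growing sub-boxes, $\xi^{\Z^d}_b$ has at least $M$ sites in each of $\Lambda\pm Le_1$. By~\eqref{eq:speed} with $m=(K-1)L$ and the choice of $K$, no path from $A$ leaves $\Lambda'$ by time $b$. Finally, for fixed $L$, the layer is clean with probability tending to $1$ as $\ell\to\infty$. This gives~\eqref{eq:success}.

\smallskip\noindent
{\bf Step 2: definition of $T$.} We declare some of the points $(i,j)$, with $j\ge0$ and $i+j$ even, to be \emph{occupied}, and we give each occupied point a set $A_{i,j}\subset\Lambda+iLe_1$. In generation $0$, only $(0,0)$ is occupied, with $A_{0,0}=\{\zero\}$. An occupied point $(i,j)$ is \emph{open} if $A_{i,j}$ succeeds in layer $j+1$, with all boxes translated by $iLe_1$, and it is \emph{closed} otherwise. The point $(i,j+1)$ is occupied if one of $(i\pm1,j)$ is open. In that case $A_{i,j+1}$ consists of the lexicographically first $M$ sites of $\Lambda+iLe_1$ reached from the leftmost such point. Let $T$ be the first generation with no occupied point.

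Layer $j+1$ is consulted only in the boxes $\Lambda'+iLe_1$ with $|i|\le j$, so (i) holds with $\Delta:=KL$. Since $A_{i,j}\subset\xi^\zero_{jb}$, so does (ii).

\smallskip\noindent
{\bf Step 3: the tail of $T$.} Given the first $j\ge1$ layers, an occupied point of generation $j$ is closed with probability at most $2\epsilon$, and points at distance more than $2K$ from one another behave independently. Hence any given $m$ points other than the origin are all closed with probability at most $\eta^m$, where $\eta:=(2\epsilon)^{1/(K+1)}$.

Suppose that $2\le T<\infty$, so that the origin is open. Center a diamond with vertices $(i\pm1,j)$ and $(i,j\pm1)$ at each occupied point. The outer boundary of their union is a polygon through $(0,-1)$ with some number $m\ge2T$ of diagonal edges. There are at most $3^m$ such polygons. When the polygon is traversed counterclockwise, half of its edges head left. Each of these is an upper side of a diamond whose center is occupied and has an unoccupied successor, and is therefore closed. So the polygon specifies at least $m/4$ closed points, and
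\[ \Pr(n\le T<\infty)\le\sum_{m\ge2n}3^m\eta^{m/4}\qquad\text{for }n\ge2. \]
By~\eqref{eq:success}, $\Pr(T=1)\le1-\Pr(\xi^\zero\text{ survives})+\epsilon$. As $K$ does not depend on $\epsilon$, taking $\epsilon$ small yields (iii).
\end{proof}

Let $T_{x,m}$ be $T$ evaluated on the shifted array $(Y_{x+y,m+j})_{y,j}$. We apply Proposition~\ref{prop:certify} to the events
\[ E_n:=\{T_{\zero,m}=n-m\text{ for some }0\le m\le n/2\}. \]
By Lemma~\ref{lem:block}, these are determined by $Y$ on $W_n$ and have exponentially small probability. If $m\le T_{x,m}<\infty$, then $E^x_{m+T_{x,m}}$ occurs. Therefore,
\begin{equation}\label{eq:dichotomy}
T_{x,m}=\infty\qquad\text{or}\qquad T_{x,m}\le\max\{m,N_x\}.
\end{equation}

Realize $Y$ as in the proposition. Using further independent uniform variables, complete it to a graphical representation. That is, for each process and each slot which $Y$ declares non-empty, draw the number of points from the Poisson law conditioned to be positive, and place these points uniformly in the slot. The field $X$ of (F1) is now an equivariant function of $V$. By Proposition~\ref{prop:transport}, it remains to show that $X_\zero$ is readable. This follows from three observations.

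First, \wop\ one of the following holds:
\begin{equation}\label{eq:alternative}
\xi^\zero_{nb}=\emptyset,\qquad\text{or}\qquad T_{x,m}=\infty\text{ for some $m\le n$ and some $x\in\xi^\zero_{mb}$}.
\end{equation}
To see this, we use the usual restart argument. Set $m_0:=0$. As long as $m_i<\infty$ and $\xi^\zero_{m_ib}\ne\emptyset$, let $x_i$ be the first site of this set and put $m_{i+1}:=m_i+T_{x_i,m_i}$. By the strong Markov property, each increment is a copy of $T$ independent of the past. Let $s:=\lfloor\sqrt n\rfloor$. If~\eqref{eq:alternative} fails, then either the first $s$ increments are all defined and finite, or one of them is finite and exceeds $\sqrt n$. This has probability at most $\Pr(T<\infty)^s+s\Pr(\sqrt n<T<\infty)$.

Second, the sequence $((\xi^\zero_{mb})_{m\le n})_n$ is readable. By~\eqref{eq:speed}, \wop\ the infection stays inside $[-Cn,Cn]^d$ up to time $nb$. In this space-time box, \wop\ no process has more than $n$ points in a slot. As in~\eqref{eq:digits}, \wop\ these counts are determined by $Y$ and $n$ digits of each variable used to draw them. Also, \wop\ the first $n$ digits of the positions determine the order of all the points within each slot. This information reveals the evolution, including the fact that it does not leave the box.

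Third, \wop\ $N_x\le n$ for all $|x|\le Cn$. These variables are readable. By~\eqref{eq:dichotomy}, together with $Y$ on a box of side $O(n)$, they then determine which $T_{x,m}$ with $|x|\le Cn$ and $m\le n$ are infinite.

Thus, \wop\ a window of polynomial size verifies one of the two alternatives in~\eqref{eq:alternative}. The first forces $X_\zero=0$, and the second forces $X_\zero=1$ by Lemma~\ref{lem:block}(ii). \qed

\section{Transporting digits -- proof of Proposition~\ref{prop:transport}}\label{sec:transport}

The argument follows~\cite{spinka-ising}, which builds on~\cite{bs,hhpr}. The version with stretched-exponential stopping times is indicated there in a remark, and we supply a proof. We use the simplified schedule of~\cite{spinka-fd}, in which all simulators move at the same speed.

Call a triple $(v,r,i)$, which names the $i$-th digit of $V_{v,r}$, a \emph{position}. Let $B_n$ be the set of positions in the $n$-window, so that $n\le|B_n|\le3^dn^{d+2}$. List all positions so that every $B_n$ is an initial segment. Let $\tau_v$ be the least $n\ge1$ such that the digits in $v+B_n$ determine $X_v$, and let $D_v:=|B_{\tau_v}|$. Since $\tau_\zero$ has stretched-exponential tails, we can fix an integer $H>4\E D_\zero$.

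\smallskip\noindent
{\bf The coding.} The source places a pile of $H$ independent fair bits at every site. All positions are initially blank. Each site $v$ has a \emph{simulator}, which works through the list of positions translated by $v$. At step $t=1,2,\dots$, every unfinished simulator $v$ visits the pile at $v+te_1$. If the pile is not empty, the simulator removes its top bit, offers it to the next position on its list, and advances in the list. A blank position which receives offers accepts the one from the lexicographically first simulator. All other offered bits are discarded. Simulator $v$ \emph{finishes} once, for some $n$, it has made offers to all of $v+B_n$ and the entries there determine $X_v$. It then outputs that value.

No two simulators visit the same pile in the same step. By step $t$, a simulator has made offers only within distance $t$, so each position receives finitely many offers in each step. Step $t$ transmits information over distance at most $3t$. Hence, if the simulator at the origin finishes at step $t$, the coding radius is at most $3t^2$.

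\smallskip\noindent
{\bf The law of the output.} Consider a second version of the scheme, in which a position that accepts an offer is filled with the corresponding digit of $V$ instead of the offered bit. In both versions, the history of pile heights, places in the lists and entries up to step $t-1$ determines which positions are filled at step $t$. In both versions, given this history, the new entries are independent fair bits, because they are copies of distinct bits which have had no influence so far. By induction, the two histories have the same law. In the second version, simulator $v$ finishes exactly when it has removed $D_v$ bits, and its output is $X_v$. It thus suffices to prove that, in the second version, the finishing time has stretched-exponential tails.

\smallskip\noindent
{\bf The finishing time.} Suppose that the simulator at the origin is unfinished after step $t$. Then it found at least $t-D_\zero$ of the piles at $e_1,\dots,te_1$ empty. Before step $i$, the pile at $ie_1$ is visited only by simulators $je_1$ with $0<j<i$. Consequently,
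\[ H(t-D_\zero)\le\sum_{j=1}^tD_{je_1}. \]
So either $D_\zero>t/2$ or the sum exceeds $2t\,\E D_\zero$.

Let $r:=\lfloor t^{1/(2d+6)}\rfloor$. Except with probability $(t+1)\Pr(\tau_\zero>r)$, we have $\tau_{je_1}\le r$ for all $0\le j\le t$, and then $D_\zero\le|B_r|\le t/2$ for large $t$. The variables $D_{je_1}\1\{\tau_{je_1}\le r\}$ lie in $[0,|B_r|]$ and are independent along each residue class of $j$ modulo $2r+1$. If their sum exceeds $2t\,\E D_\zero$, then their average along some class exceeds its mean by at least $1$. By Hoeffding's inequality, this has probability at most
\[ (2r+1)\exp\big(-2\lfloor t/(2r+1)\rfloor\,|B_r|^{-2}\big)\le Ce^{-cr}. \]
Both error terms are stretched-exponentially small in $t$. \qed

\section{The algorithm}\label{sec:algo}

We now describe the realization of $Y$ promised in Proposition~\ref{prop:certify}. Let $\pi$ be the law of $Y_{\zero,1}$. After discarding null letters, we may assume that each letter has probability at least $q>0$. Fix $\kappa>0$ such that
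\[ \Xi_x:=1+\sum_{n\ge1}e^{\kappa n}\1_{E^x_n} \]
has finite mean. For a finite set $F$ of space-time points and $\sigma\in\Sigma^F$, let $\Psi_x(\sigma)$ be the expectation of $\Xi_x$, under the product law, conditioned on seeing $\sigma$ on $F$. This is a finite, positive, deterministic function of $\sigma$.

\subsection{Informal description of the algorithm}
We fill the array in rectangular cells whose sides are comparable to their depth, and we watch $\Psi_x$ as more cells are filled. It is a positive martingale. So, whatever was filled earlier, a cell at depth $2^k$ multiplies it by more than $e^{\theta2^k}$ with probability at most $e^{-\theta2^k}$. We can therefore decide in advance, by independent coins, which cells are permitted to do so. A wedge meets boundedly many cells at each scale. If $\theta$ is small and no deep cell in $W^x$ has a permit, then $\Psi_x$ grows too slowly for a late event $E^x_n$ to occur.

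It remains to see from a finite window that no deep cell in $W^x$ has a permit. A permit at depth $2^k$ concerns a segment of length of order $2^k$, and its probability is exponentially small in that length. The sites of a line which avoid all such segments form a renewal process with exponential tails. We generate this process so that some of its renewals are visible in the source.

\subsection{Cells}
For each $k\ge0$, take independent Bernoulli variables of parameter $2^{-k-1}$ at the sites of $\Z^d$. Call $y$ a \emph{$k$-marker} if its variable is $1$ and the variables at $y-ie_1$, $1\le i<2^k$, are $0$. The $k$-markers on a line are at least $2^k$ apart. A segment of $2^{k+1}$ sites has a $k$-marker in its second half with probability at least $1/4$, and this event depends only on the variables in the segment. Divide the stretch from each $k$-marker up to, but excluding, the next one into segments of $2^k$ sites, adding the remainder to the last segment.

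For each resulting segment $I$, the set $Q=I\times[2^k,2^{k+1})$ is a \emph{cell} of \emph{level} $k$. Its \emph{root} is the first site of $I$. The cells partition the index set of $Y$, and a cell of level $k$ has fewer than $2\cdot4^k$ points. Put $a:=2\Delta+2$. If a cell of level $k$ with root $y$ meets $W^x$, then
\begin{equation}\label{eq:geometry}
|y_1-x_1|\le a2^k\qquad\text{and}\qquad|y_i-x_i|\le\Delta\quad\text{for }i\ge2.
\end{equation}
Hence, with $J:=(2a+1)(2\Delta+1)^{d-1}$, every wedge meets at most $J$ cells of each level, and every cell of level $k$ meets at most $J2^k$ wedges.

Give each cell an independent uniform \emph{priority}, stored at its root. Order the cells by level, and by priority within a level. A cell $Q'$ is a \emph{parent} of $Q$ if it precedes $Q$ and some wedge meets both. By~\eqref{eq:geometry}, the root of a parent of a level-$k$ cell is within distance $2a2^k$ of the root of that cell. In particular, every cell has finitely many parents.

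\subsection{Permits}
Set
\[ \theta:=\frac{\kappa}{4J},\qquad p_k:=J2^ke^{-\theta2^k}, \]
and choose $k_0$ so that $\sum_{k\ge k_0}(2a+1)2^kp_k<1$. Let $(P_y)_{y\in\Z^d}$ be \iid\ random sets, each containing every $k\ge k_0$ independently with probability $p_k$. Define the \emph{reach} of $y$ by $\rho_y:=(2a+1)2^{\max P_y}$, with $\rho_y:=0$ if $P_y$ is empty. It has exponential tails, and $\E\rho_y<1$. We say that $y$ \emph{covers} the sites $y+ie_1$ with $0\le i<\rho_y$. A site which no site covers is a \emph{cut}.

\begin{lemma}\label{lem:renewal}
There is a negative power $h$ of $2$ for which the following holds. The field $P$ can be realized as an equivariant function of two independent \iid\ uniform fields $U,U'$ so that $((P_y)_{|y|\le n})_n$ is readable and, almost surely, every site $y$ with $U_y<h$ is a cut.
\end{lemma}

We use this realization, with $U$ and $U'$ independent of the markers and priorities. A cell of level $k$ with root $y$ has a \emph{permit} if $k<k_0$ or $k\in P_{y-a2^ke_1}$. Given the cells and priorities, the permits are independent, and a cell of level $k\ge k_0$ has one with probability $p_k$.

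\subsection{Formal definition of the algorithm}
Let $Q$ be a cell of level $k$, and suppose that $Y$ has been defined on its parents. For $x$ such that $W^x$ meets $Q$, let $F_x$ be the union of the cells which precede $Q$ and meet $W^x$. These cells are parents of $Q$. Call $\sigma\in\Sigma^Q$ \emph{alarming} if, for some such $x$,
\[ \Psi_x(Y_{F_x},\sigma)>e^{\theta2^k}\,\Psi_x(Y_{F_x}). \]
The $\pi^Q$-average of the left-hand side over $\sigma$ is $\Psi_x(Y_{F_x})$. By Markov's inequality and a union bound over $x$, the alarming patterns have $\pi^Q$-measure at most $p_k$. For $k\ge k_0$, we may therefore write
\begin{equation}\label{eq:mixture}
\pi^Q=(1-p_k)\,\pi^Q(\,\cdot\mid\text{not alarming})+p_k\,\tilde\pi
\end{equation}
for a probability measure $\tilde\pi$ on $\Sigma^Q$. Using a fresh uniform variable stored at the root, and ordering $\Sigma^Q$ lexicographically, we draw $Y_Q$ from
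\begin{itemize}
\item $\pi^Q$, if $k<k_0$;
\item $\tilde\pi$, if $k\ge k_0$ and $Q$ has a permit;
\item $\pi^Q(\,\cdot\mid\text{not alarming})$, if $Q$ has no permit.
\end{itemize}
Every step of this construction commutes with translations.

\subsection{Comparison with earlier constructions}
Confining rare large objects to the clusters of a more frequent local field is also the strategy of~\cite{rs,spinka-poisson}. Here the rare events overlap at all scales, and we know nothing about them beyond their probabilities and their supports. The martingales $\Psi_x$ reduce them to independent permits. This step is in the spirit of the domination theorem of Liggett, Schonmann and Stacey~\cite{lss}, and of Beck's monitoring of conditional probabilities~\cite{beck}. Lemma~\ref{lem:renewal} is a special case, in the form we need, of the coding of Markov chains by Angel and Spinka~\cite{as}. The device of thinning a renewal process in order to bound its hazard rate from below is theirs.

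\section{Proof of Proposition~\ref{prop:certify}}\label{sec:proof}

We need three properties of the algorithm.

\begin{lemma}\label{lem:law}
The array $Y$ is almost surely well-defined, and it is \iid\ with marginal $\pi$.
\end{lemma}

\begin{lemma}\label{lem:readable}
The sequence $((Y_{x,j})_{|x|\le n,\,j\le n})_n$ is readable.
\end{lemma}

\begin{lemma}\label{lem:bound}
There is a constant $C_0$ such that, almost surely, the following holds for all $n\ge2^{k_0}$. Suppose that every line which meets $[-n-\Delta,n+\Delta]^d$ has a cut with first coordinate in $[-2n,-n)$ and a cut with first coordinate in $(n,2n]$. Then $N_x\le C_0n^2$ for all $|x|\le n$.
\end{lemma}

The proposition follows quickly. With overwhelming probability, each line in Lemma~\ref{lem:bound} has a site with $U_y<h$ in each of the two ranges. This event is decided by a window of polynomial size, and it implies that $N_x\le C_0n^2$ for all $|x|\le n$. On this event, these $N_x$ are functions of $Y$ on a box of side $O(n^2)$, which is readable by Lemma~\ref{lem:readable}. Lemma~\ref{lem:law} shows that $Y$ has the right law. It remains to prove the four lemmas.

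\subsection{Proof of Lemma~\ref{lem:renewal}}
Different lines are treated independently, so we work on $\Z$. We first examine an \iid\ sequence $P$ with the required law. A site is covered with probability at most $\E\rho_0<1$, so cuts have positive density. Whether $z$ is a cut depends only on $(P_y)_{y\le z}$. Given that $0$ is a cut, whether $z>0$ is a cut depends only on $P_1,\dots,P_z$. Thus the cuts divide $P$ into \iid\ words, each ending at a cut. The length $G$ of a word satisfies $\Pr(G=1)=\Pr(\rho_0=0)>0$. It has exponential tails, since $G>n$ forces $\rho_1+\dots+\rho_n\ge n$.

Fix $\gamma>1$ with $\E[G\gamma^G]<\infty$, and let $s:=1/\E\gamma^G\in(0,1)$. Retain each cut independently with probability $1-s$. The retained cuts again divide $P$ into \iid\ words. With $G_1,G_2,\dots$ independent copies of $G$, the length $G^*$ of such a word satisfies
\[ \Pr(G^*=n)=(1-s)\sum_{m\ge1}s^{m-1}\Pr(G_1+\dots+G_m=n)=\frac{1-s}{s}\,\gamma^{-n}u_n. \]
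Here $u_n$ is the probability that $n$ is visited by a renewal process started at $0$ whose step law is $(s\gamma^i\Pr(G=i))_{i\ge1}$. This law has finite mean and charges $1$. So every $u_n$ is positive, and $u_n$ has a positive limit by the renewal theorem. Therefore,
\[ h_n:=\Pr(G^*=n\mid G^*\ge n)=\frac{\gamma^{-n}u_n}{\sum_{m\ge n}\gamma^{-m}u_m}\ge(1-\gamma^{-1})\inf_mu_m>0. \]
Let $h$ be a negative power of $2$ below this bound.

We now generate the retained cuts first and the words afterwards. Declare $y$ to be retained if $U_y<h_{y-z}$, where $z$ is the last retained site before $y$. A site with $U_y<h$ is retained whatever $z$ is, so this recursion almost surely has a unique solution. The solution is a stationary renewal process with step $G^*$. For consecutive retained sites $z<z'$, use $U'_{z'}$ to draw $(P_{z+1},\dots,P_{z'})$ from the law of a word conditioned on $G^*=z'-z$. The result is a stationary concatenation of \iid\ words with the same word law as above. Hence $P$ has the required law, and the retained sites are cuts.

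With overwhelming probability, there are sites with $U_y<h$ in $[-2n,-n)$ and in $(n,2n]$. Between them, the retained sites are found by comparing each $U_y$ with $h_1,\dots,h_{4n}$. In a word of length $g$ every reach is less than $g$, which leaves at most $2g$ possibilities for each letter. So each word is drawn from a law with at most $(8n)^{4n}$ atoms. By~\eqref{eq:digits}, \wop\ $n^2$ digits of each variable suffice. \qed

\subsection{Proof of Lemma~\ref{lem:law}}
Condition on the cells. By~\eqref{eq:geometry}, a cell shares a wedge with at most $J':=(4a+1)(4\Delta+1)^{d-1}$ cells of its own level. A \emph{chain} is a sequence of cells, each a parent of the one before. Priorities decrease along a chain within a level. Thus, for any cell $Q$,
\begin{equation}\label{eq:chain}
\Pr(\text{$Q$ starts a chain of $m$ steps within its level})\le (J')^m/(m+1)!.
\end{equation}
Levels do not increase along a chain, so almost surely there is no infinite chain. By K\"onig's lemma, every cell has finitely many ancestors, and $Y$ is well-defined.

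Now condition also on the priorities. Take a finite family of cells which contains the parents of each of its members, and list it in increasing order. The values on the cells listed before $Q$ are functions of the permits and uniform variables of those cells. They are therefore independent of the permit and the uniform variable of $Q$. By~\eqref{eq:mixture}, the conditional law of $Y_Q$ given these values is $\pi^Q$. So $Y$ has the product law on the family. Every finite set of points is contained in such a family. \qed

\subsection{Proof of Lemma~\ref{lem:readable}}
Only levels $k$ with $2^k\le n$ are involved. Let $\Gamma:=[-7an^3,7an^3]^d$ and $\Gamma':=[-14an^3,14an^3]^d$. For these levels, each of the following holds \wop
\begin{enumerate}[(a)]
\item Every segment of $2n^2$ sites in $\Gamma'$ contains a $k$-marker. Indeed, a given segment fails with probability at most $(3/4)^n$.
\item No cell with root in $\Gamma$ starts a chain of $n$ steps within its level. This follows from~\eqref{eq:chain}.
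\item The priorities of the cells with roots in $\Gamma$ differ in their first $n$ digits.
\item A window of polynomial size determines $P$ on $\Gamma'$. This follows from Lemma~\ref{lem:renewal}.
\item For each cell $Q$ with root in $\Gamma$, the law from which $Y_Q$ is drawn and $n^3$ digits of its uniform variable determine $Y_Q$. This follows from~\eqref{eq:digits}, since the law has at most $|\Sigma|^{2n^2}$ atoms and is independent of that variable.
\end{enumerate}
Assume (a)--(e), and consider a cell which meets $[-n,n]^d\times[1,n]$. Its root has norm at most $3n$, and each step of a chain moves the root by at most $2an$. By (b), a chain from this cell has at most $n(1+\log_2n)\le n^2$ steps. So all its ancestors have roots in $\Gamma$, at distance at least $2an$ from the complement. By (a) and (c), a window of polynomial size identifies these cells, their parents and their order. By (d), it determines their permits. By (e) and induction along the order, it determines $Y$ on all of them. \qed

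\subsection{Proof of Lemma~\ref{lem:bound}}
Fix $x$ with $|x|\le n$. We first check that every cell which meets $W^x$ and has a permit satisfies $2^k\le n$, where $k$ is its level. This is clear for $k<k_0$. Otherwise, let $y$ be its root and put $y':=y-a2^ke_1$. Then $\rho_{y'}\ge(2a+1)2^k$, and $0\le x_1-y'_1\le2a2^k$ by~\eqref{eq:geometry}. So $y'$ covers the site of its line whose first coordinate is $x_1$. This line meets $[-n-\Delta,n+\Delta]^d$, and the segment covered by $y'$ must lie between its two given cuts. Hence $(2a+1)2^k\le4n$, and so $2^k\le n$.

Suppose that $E^x_m$ occurs. List in increasing order the cells which meet $W^x$ and whose level $k$ satisfies $2^k\le m$. Reveal $Y$ on these cells one at a time, and follow the value of $\Psi_x$. It starts at $\E\Xi_\zero$. It ends at a value of at least $e^{\kappa m}$, since the revealed cells contain all points of $W^x$ of depth at most $m$, and these determine $E^x_m$.

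A cell of level $k$ with no permit carries a pattern which is not alarming, so it multiplies the value by at most $e^{\theta2^k}$. Any cell $Q$ multiplies it by at most $q^{-|Q|}\le q^{-2\cdot4^k}$, since $\Xi_x\ge0$ and every pattern on $Q$ has probability at least $q^{|Q|}$. There are at most $J$ cells of each level. Using $\sum_{2^k\le m}2^k\le2m$ and $\sum_{2^k\le n}2\cdot4^k\le3n^2$, we obtain
\[ e^{\kappa m}\le\E\Xi_\zero\cdot q^{-3Jn^2}\cdot e^{2J\theta m}=\E\Xi_\zero\cdot q^{-3Jn^2}\cdot e^{\kappa m/2}. \]
It follows that $m\le C_0n^2$. \qed

\section{Open questions}\label{sec:open}

Our construction loses polynomial factors in several places, so it gives only stretched-exponential tails, even before the source is made finite-valued.

\begin{question}
Let $\lambda>\lambda_c(d)$. Does $\nu_\lambda$ have a finitary coding whose radius has exponential tails?
\end{question}

The coding discards a good deal of its input, and it is far from invertible.

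\begin{question}
Is $\nu_\lambda$ finitarily isomorphic to an \iid\ process?
\end{question}

In Remarks~\ref{rem:spacetime} and~\ref{rem:toom}, a coding is ruled out by a large deviation whose cost is of surface order. We do not know whether this is the only obstruction for monotone dynamics.

\begin{question}
Let $d\ge2$, and consider a monotone PCA on $\{0,1\}^{\Z^d}$ which converges exponentially fast from the all-ones state. Suppose that, under the limiting measure, any fixed deficit in the density of ones in a box has probability exponentially small in the volume of the box. Must this measure be ffiid?
\end{question}

\begin{thebibliography}{99}

\bibitem{as} O.~Angel and Y.~Spinka, \emph{Markov chains with exponential return times are finitary}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 2918--2926.

\bibitem{beck} J.~Beck, \emph{An algorithmic approach to the Lov\'asz local lemma.~I}, Random Structures Algorithms \textbf{2} (1991), 343--365.

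\bibitem{bs} J.~van den Berg and J.~E.~Steif, \emph{On the existence and nonexistence of finitary codings for a class of random fields}, Ann. Probab. \textbf{27} (1999), 1501--1522.

\bibitem{bf} S.~A.~Bethuelsen and M.~P.~Forsstr\"om, \emph{Mixing for Poisson representable processes and consequences for the Ising model and the contact process}, arXiv:2501.14445.

\bibitem{bg} C.~Bezuidenhout and G.~Grimmett, \emph{The critical contact process dies out}, Ann. Probab. \textbf{18} (1990), 1462--1482.

\bibitem{cgt} J.-R.~Chazottes, S.~Gallo and D.~Takahashi, \emph{Finitary coding and Gaussian concentration for random fields}, arXiv:2602.14618.

\bibitem{durrett} R.~Durrett, \emph{Oriented percolation in two dimensions}, Ann. Probab. \textbf{12} (1984), 999--1040.

\bibitem{ft} R.~Fern\'andez and A.~Toom, \emph{Non-Gibbsianness of the invariant measures of non-reversible cellular automata with totally asymmetric noise}, Ast\'erisque \textbf{287} (2003), 71--87.

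\bibitem{gm} O.~Garet and R.~Marchand, \emph{Asymptotic shape for the contact process in random environment}, Ann. Appl. Probab. \textbf{22} (2012), 1362--1410.

\bibitem{hs} O.~H\"aggstr\"om and J.~E.~Steif, \emph{Propp--Wilson algorithms and finitary codings for high noise Markov random fields}, Combin. Probab. Comput. \textbf{9} (2000), 425--439.

\bibitem{hhpr} N.~Harvey, A.~E.~Holroyd, Y.~Peres and D.~Romik, \emph{Universal finitary codes with exponential tails}, Proc. Lond. Math. Soc. \textbf{94} (2007), 475--496.

\bibitem{liggett} T.~M.~Liggett, \emph{Stochastic interacting systems: contact, voter and exclusion processes}, Springer, 1999.

\bibitem{lss} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey, \emph{Domination by product measures}, Ann. Probab. \textbf{25} (1997), 71--95.

\bibitem{ls} T.~M.~Liggett and J.~E.~Steif, \emph{Stochastic domination: the contact process, Ising models and FKG measures}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{42} (2006), 223--243.

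\bibitem{dmp} A.~de Maere and L.~Ponselet, \emph{Exponential decay of correlations for strongly coupled Toom probabilistic cellular automata}, J. Stat. Phys. \textbf{147} (2012), 634--652.

\bibitem{ms} T.~Meyerovitch and Y.~Spinka, \emph{Entropy-efficient finitary codings}, arXiv:2201.06542.

\bibitem{pw} J.~G.~Propp and D.~B.~Wilson, \emph{Exact sampling with coupled Markov chains and applications to statistical mechanics}, Random Structures Algorithms \textbf{9} (1996), 223--252.

\bibitem{rs} G.~Ray and Y.~Spinka, \emph{Characterizations of amenability through stochastic domination and finitary codings}, preprint, 2023.

\bibitem{spinka-ising} Y.~Spinka, \emph{Finitary coding for the sub-critical Ising model with finite expected coding volume}, Electron. J. Probab. \textbf{25} (2020); arXiv:1801.02529.

\bibitem{spinka-mixing} Y.~Spinka, \emph{Finitary codings for spatial mixing Markov random fields}, Ann. Probab. \textbf{48} (2020); arXiv:1803.10578.

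\bibitem{spinka-fd} Y.~Spinka, \emph{Finitely dependent processes are finitary}, Ann. Probab. \textbf{48} (2020); arXiv:1901.00123.

\bibitem{spinka-poisson} Y.~Spinka, \emph{Finitary codings and stochastic domination via Poisson representable processes}, preprint, 2025.

\bibitem{steif} J.~E.~Steif, \emph{Space-time Bernoullicity of the lower and upper stationary processes for attractive spin systems}, Ann. Probab. \textbf{19} (1991), 609--635.

\end{thebibliography}

\end{document}
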